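\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On images of Fano varieties in positive characteristic}
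\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every positive characteristic we construct a smooth Fano variety with a flat
extremal contraction onto a smooth surface whose canonical class is ample.
More generally, every normal purely inseparable image of a smooth Fano variety
of index at least $2$ is the base of an extremal contraction of a smooth Fano
variety. The same varieties are also bases of fibrations on smooth varieties
with torsion canonical class.
\end{abstract}

\section{Introduction}

Suppose that $f:X\to Y$ is a fibration and that $X$ is a smooth Fano variety.
Inductive arguments in birational geometry need to know how much of the
positivity of $-K_X$ passes to $Y$. In characteristic zero $Y$ is of Fano type
\cite{PS09,FG12}, as a consequence of the canonical bundle formula
\cite{Am05}; in particular, $-K_Y$ is big. In characteristic $p$ there are
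results of this kind under extra hypotheses. The base is Fano if $f$ is smooth
\cite{KMM92}, or if $Y$ is smooth and $f$ is flat and generically smooth with
$F$-pure closed fibres \cite{Ej19}. It is of Fano type if $X$ is globally
$F$-regular \cite{SS10}.

Two kinds of example show that wild fibres can do harm. Tanaka \cite{Ta20}
found Mori fibre spaces in characteristics $2$ and $3$ whose total space is klt
while the base is not. Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ21}
disproved the subadditivity of Kodaira dimension, using fibrations over curves
of genus at least $2$. In neither case is the total space a smooth Fano
variety. As far as we know, it has remained open whether $-K_Y$ is big when
$X$ is Fano and both varieties are smooth. We show that $K_Y$ can be ample.

\begin{theorem}\label{A}
In every characteristic $p>0$ there are a smooth Fano variety $X$, a smooth
projective surface $Y$ with $K_Y$ ample, and a flat Mori fibre space
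$f:X\to Y$ whose geometric generic fibre is integral.
\end{theorem}

This is Corollary \ref{final}. It comes from a general construction, in which
the base is prescribed in advance. Say that $Y$ is an \emph{inseparable image}
of a variety $H$ if $Y$ is a normal variety and there is a finite surjective
morphism $H\to Y$ that is purely inseparable on function fields. There is no
condition on the degree of this morphism or on the singularities of $Y$.

\begin{theorem}\label{B}
\leavevmode
\begin{enumerate}
\item Suppose that $H$ is a smooth projective variety and that $-K_H$ is a sum
of two ample divisors. Then every inseparable image of $H$ is the base of an
equidimensional Mori fibre space whose total space is a smooth Fano variety and
whose geometric generic fibre is integral.
\item If a function field has a finite purely inseparable extension that is
rational, then it is the function field of the base of such a Mori fibre
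space, with total space of Picard number $2$.
\end{enumerate}
\end{theorem}

In characteristic zero the canonical bundle formula also shows that a smooth
variety with torsion canonical class has no fibration over a variety of general
type. Changing one integer in the construction gives the following.

\begin{theorem}\label{C}
Every inseparable image $Y$ of a smooth Fano variety is the base of an
equidimensional fibration $X\to Y$, with integral geometric generic fibre, such
that $X$ is smooth and projective and $K_X\sim_\Q0$. In every characteristic
$p>0$ we can take $Y$ to be a smooth surface with $K_Y$ ample.
\end{theorem}

Theorem \ref{B} is Corollary \ref{fano}, and Theorem \ref{C} combines
Corollaries \ref{trivial} and \ref{final}.

Here is the idea. Given $H\to Y$, we take a $\PP^N$-bundle $Z$ over $H$ and
lift to it the infinitesimal equivalence relation that defines $Y$. The lift is
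made to degenerate along a divisor $H\times\PP^{N-1}$, where it moves only the
second factor. As a result the canonical class of the quotient $P$ depends on
$K_H$, and not on $K_Y$. Moreover, $P$ is smooth outside a set whose dimension
is bounded independently of $N$. We remove that set by a complete intersection
whose degrees are also independent of $N$, and then take $N$ to be large.

Several ingredients come from earlier work. Avoiding the non-free locus by a
complete intersection is the method of Godeaux and Serre \cite{Se58}. Our
equivalence relation is modelled on the vector field
$\sum x_i^2\,\partial/\partial x_i$ in characteristic $2$. Maddock \cite{Ma16}
used this to construct irregular del Pezzo surfaces, and Waldron and Witaszek
\cite{WW26} used it to obtain an irregular smooth Fano fourfold as a divisor in
a quotient. The test for smoothness in Proposition \ref{surface} is also taken
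from \cite{WW26}. Tanaka \cite{Ta26} descends varieties along inseparable field
extensions by multiplying derivations of the field by sections of a line
bundle; our degeneration is a version of that device over a projective base.

\begin{remark}
The dimension of $X$ is large, and depends on $p$ and on $Y$. We prove nothing
about a fixed dimension in large characteristic. The geometric generic fibres
are not normal, so the results of \cite{KMM92} and \cite{Ej19} quoted above do
not apply.
\end{remark}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Varieties are integral and of positive dimension. A \emph{fibration} is a
morphism $f:X\to Y$ of normal projective varieties with $f_*\sO_X=\sO_Y$ and
$\dim X>\dim Y$. It is a \emph{Mori fibre space} if $-K_X$ is $f$-ample and the
relative Picard number is $1$. We use additive and multiplicative notation for
line bundles as convenient.

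\section{Preliminaries}

Suppose that $Z$ is a normal projective variety with function field $F$, that
$q$ is a power of $p$ and that $F_0$ is a field with $F^q\subset F_0\subset F$.
The topological space of $Z$, with the sheaf $\sO_Z\cap F_0$, is a normal
projective variety $P$: it is the normalization in $F_0$ of a Frobenius twist
of $Z$. We call $P$ the \emph{quotient of $Z$ defined by $F_0$}. There are
finite universal homeomorphisms
$$\rho:Z\to P,\qquad \psi:P\to Z,$$
given by inclusion and by the $q$th power map. (The second is only semilinear
over $k$.) Both composites are absolute $q$th power Frobenius maps.

\begin{lemma}\label{flat}
Suppose that $R$ is a local ring of $Z$, and let $C$ be the left $R$-submodule
of $F\otimes_{F_0}F$ generated by $1\otimes R$. If $C$ is free, then $R$ is free
over $R_0=R\cap F_0$ and $C=R\otimes_{R_0}R$.
\end{lemma}
\begin{proof}
The module $C$ is finitely generated. By Nakayama's lemma it has a basis
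$1\otimes b_1,\dots,1\otimes b_s$ with $b_j\in R$. Then the $b_j$ are a basis
of $F$ over $F_0$. Given $b\in R$, write $b=\sum\lambda_jb_j$ with
$\lambda_j\in F_0$. Then $1\otimes b=\sum\lambda_j\otimes b_j$ lies in $C$, so
that $\lambda_j\in R\cap F_0$.
\end{proof}

Say that a line bundle $\sL$ on a scheme $S$ \emph{separates} a finite
subscheme $W$ if $H^0(S,\sL)\to H^0(W,\sL)$ is surjective.

\begin{lemma}\label{det}
Suppose that $\rho:S\to S'$ is a finite flat purely inseparable morphism of
degree $q$ between smooth varieties. Put $\Delta=\rho^*\det\rho_*\sO_S$, and let
$\sL$ be a line bundle on $S$.
\begin{enumerate}
\item $\rho^*\det\rho_*\sL\cong\Delta\otimes\sL^q$.
\item $q\rho^*K_{S'}\sim qK_S+2\Delta$.
\item If $W\subset S'$ is finite and $\sL$ separates $\rho^{-1}W$, then every
positive power of $\det\rho_*\sL$ separates $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\det\rho_*\sL\cong\det\rho_*\sO_S\otimes\operatorname{Nm}\sL$, and
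the norm of a function is its $q$th power.

(2) Apply (1) to $\omega_{S/S'}$, using
$\rho_*\omega_{S/S'}\cong(\rho_*\sO_S)^\vee$.

(3) Every section of $\rho_*\sL$ over $W$ extends to $S'$. Every section of its
determinant over $W$ is an exterior product of $q$ such sections, so it extends
too. In particular $\det\rho_*\sL$ has a section that is invertible along $W$,
and multiplication by this deals with the higher powers.
\end{proof}

We shall also use three standard results.

\smallskip\noindent
\emph{Bertini's theorem.} If a finite-dimensional space of sections of a line
bundle on a smooth variety separates all subschemes of length $2$, then $r$
general members have independent differentials at each of their common zeros.

\smallskip\noindent
\emph{Grothendieck's theorem} (\cite{SGA2}, Exp.~XII, Cor.~3.7). The Picard group
of a complete intersection of dimension at least $3$ in $\PP^N$, smooth or not,
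is generated by $\sO(1)$.

\smallskip\noindent
\emph{Quotients by foliations} \cite{Ek87}. If $W$ is a smooth variety and
$\sG\subset T_W$ is a line subbundle closed under $p$th powers, then $W/\sG$ is
smooth. The map $\phi:W\to W/\sG$ is finite, flat and purely inseparable of
degree $p$, and $\phi^*K_{W/\sG}\sim K_W-(p-1)\sG$.

\section{A quotient of a projective bundle}\label{quotient}

In this section and the next, $H$ is a smooth projective variety of dimension
$n$, $A$ is an ample line bundle on $H$, and $\pi:H\to Y$ is an inseparable image
of degree $q=p^M$ with $M\ge1$. Put $K=k(Y)$ and $L=k(H)$. Then $Y$ is the
quotient of $H$ defined by $K$, and so is projective. Fix a non-zero rational
section $\ell_0$ of $A$, with divisor $A_0$.

Choose $h_1,\dots,h_M$ that generate $L$ over $K$ and satisfy
$h_i^p\in K(h_1,\dots,h_{i-1})$. Regard $L\otimes_KL$ as an $L$-algebra through
the first factor, and put
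$$\theta(h)=1\otimes h,\qquad \eps_i=\theta(h_i)-h_i.$$
A multi-index $\alpha$ will always satisfy $0\le\alpha_i<p$. The monomials
$\eps^\alpha$ are a basis of $L\otimes_KL$. Those with $\alpha\ne0$ span the
maximal ideal, every element of which has $q$th power zero. Since
$\eps_i^p=\theta(h_i^p)-h_i^p$, the expansion of $\eps_i^p$ involves only
non-constant monomials in $\eps_1,\dots,\eps_{i-1}$.

The first step is to clear denominators.

\begin{lemma}\label{order}
After multiplying the $h_i$ by elements of $K^\times$, we can find powers
$q_1>\dots>q_M\ge q$ of $p$ with the following property. Near any $x\in H$ there
is a generator $\ell$ of $A$ such that, with
$$\varphi=\ell_0/\ell,\qquad \gamma_i=\eps_i/\varphi^{q_i-1},$$
each of the following is an $\sO_{H,x}$-linear combination of the
$\gamma^\alpha$ with $\alpha\ne0$:
\begin{enumerate}
\item $\gamma_i^p$, where only $\gamma_1,\dots,\gamma_{i-1}$ occur;
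\item $\theta(h)-h$, for every $h\in\sO_{H,x}$;
\item $\theta(\varphi)/\varphi-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix generators $\ell$ of $A$ on a finite open cover of $H$. The coefficient of
$\eps^\alpha$ in $\theta(h)$ is a $K$-linear function of $h$, and $\pi_*\sO_H$
is a coherent $\sO_Y$-module. So there is an effective divisor $D$ on $H$ such
that, for all $x$, the coefficients of $\eps_i^p$, of $\theta(h)-h$ for
$h\in\sO_{H,x}$, and of $\theta(\varphi)/\varphi-1$ lie in $\sO_H(D)_x$.

We claim that $q_i$ and $g_i\in K^\times$ can be chosen so that the divisors
$D_i=\dv(g_i)+(q_i-1)A_0$ satisfy
$$D_M\ge D,\qquad D_{i-1}\ge pD_i+D\quad(1<i\le M).$$
Given any divisor $G$, and any large enough power $q_i$ of $p$, there is
$g\in L^\times$ with $\dv(g)+(q_i/q)A_0\ge G$, because $A$ is ample. Then
$g_i=g^q$ lies in $K$ and gives $D_i\ge qG-A_0$. The claim follows by descending
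induction on $i$.

Now replace $h_i$ by $h_i/g_i$. The old $\eps_i$ is the product of $\gamma_i$
with a local equation of $D_i$. So, in (2) and (3), the coefficient of
$\gamma^\alpha$ has divisor at least $\sum\alpha_jD_j-D\ge0$ near $x$. In (1) it
has divisor at least $\sum_{j<i}\alpha_jD_j-D-pD_i\ge0$.
\end{proof}

Fix these choices, and an integer $m\ge2$ such that $A^j$ is very ample for all
$j\ge m-1$. Put
\begin{equation}\label{constants}
d=(p-1)\sum_{i=1}^M(q_i-1),\qquad e=2q^2m+qd/2,\qquad r=n+M+1.
\end{equation}
These integers are now fixed. Let $N$ be any integer with $N\ge r+n+3$.

Let $Z=\PP(\sO_H^{\oplus N}\oplus A)$ be the bundle of rank $1$ quotients, with
tautological line bundle $\xi$. We omit pullbacks from $H$ from the notation.
The summands give sections $y_1,\dots,y_N$ of $\xi$ and a section $t$ of
$\xi\otimes A^{-1}$. The divisor $E=\{t=0\}$ is $H\times\PP^{N-1}$, and
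\begin{equation}\label{KZ}
K_Z\sim-(N+1)\xi+K_H+A.
\end{equation}

For $j\ge m$ the sections $y_a^j$ and $t^jH^0(A^j)$ generate $\xi^j$. So $\xi$ is
nef. The system $|\xi^m|$ embeds $Z-E$, since it contains $t^mH^0(A^m)$ and
$t^{m-1}y_aH^0(A^{m-1})$. It also embeds each $\{x\}\times\PP^{N-1}\subset E$.

Put $\eta_a=y_a/t\ell_0$, so that the function field of $Z$ is
$F=L(\eta_1,\dots,\eta_N)$. The ring $F\otimes_KL$ is local, with residue field
$F$ and $F$-basis $\eps^\alpha$. So $\theta$ extends to a homomorphism
$\theta:F\to F\otimes_KL$ by
\begin{equation}\label{theta}
\theta(\eta_a)=\eta_a+\sum_i\eta_a^{q_i}\eps_i.
\end{equation}
Let $F_0$ be the subfield of elements $u$ with $\theta(u)=u$. It contains $K$,
$F^q$ and the elements $u_a=\eta_a-\sum_i\eta_a^{q_i}h_i$.

Let $\rho:Z\to P$ be the quotient defined by $F_0$. Since $K\subset F_0$, the
composite $Z\to H\to Y$ factors through a morphism $g:P\to Y$. We identify the
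topological spaces of $Z$ and $P$.

\begin{lemma}\label{generic}
\leavevmode
\begin{enumerate}
\item $\rho$ has degree $q$, and $u\otimes v\mapsto u\theta(v)$ is an isomorphism
$F\otimes_{F_0}F\to F\otimes_KL$.
\item The base change to $L$ of the generic fibre of $P-E\to Y$ is the generic
fibre $\Spec L[\eta_1,\dots,\eta_N]$ of $Z-E\to H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eta_a=u_a+\sum\eta_a^{q_i}h_i$, where $u_a$ and $\eta_a^{q_i}$ lie in
$S=L[\eta]\cap F_0$. So $L[\eta]$ is generated by $S$ and $L$, and
$[F:F_0]\le q$. The map in (1) is $F$-linear and surjective, and its target has
dimension $q$. This proves (1). It follows that $F_0$ and $L$ are linearly
disjoint over $K$, so that $S\otimes_KL=L[\eta]$.
\end{proof}

Let $\Sigma\subset Z$ be the closed set where the $N\times(M+1)$ matrix with rows
$$(y_a,\ y_a^{q_1},\ \dots,\ y_a^{q_M}),\qquad 1\le a\le N,$$
has rank at most $M$. Put $Z^\circ=Z-\Sigma$ and $P^\circ=P-\Sigma$. The matrix
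involves only the $y_a$, so that $E\cap Z^\circ=H\times U$ with $U$ open in
$\PP^{N-1}$.

\begin{lemma}\label{small}
$\dim\Sigma\le n+M$.
\end{lemma}
\begin{proof}
The rank is at most $M$ exactly when, for some $\lambda\in\PP^M$, all the $y_a$
are roots of the polynomial $\lambda_0y+\sum\lambda_iy^{q_i}$. This polynomial is
non-zero, so each $\lambda$ allows finitely many vectors $(y_a)$. Thus these
vectors form a cone of dimension at most $M$. Allowing for $t$, we see that the
fibres of $\Sigma\to H$ have dimension at most $M$.
\end{proof}

\begin{proposition}\label{structure}
\leavevmode
\begin{enumerate}
\item $\rho:Z^\circ\to P^\circ$ is flat and $P^\circ$ is smooth.
\item On $Z^\circ$ we have $\rho^*\det\rho_*\sO_Z\cong\xi^{qd/2}$ and
$\rho^*K_P\sim_\Q K_Z+d\xi$.
\item $E\cap Z^\circ$ is the scheme-theoretic inverse image of a smooth divisor
$E'\subset P^\circ$. There are a smooth variety $Q$ and a morphism $U\to Q$ such
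that $E\cap Z^\circ\to E'$ is the product $H\times U\to H\times Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a closed point $\zeta\in Z^\circ$ over $x\in H$, with local ring $R$. Choose
$b$ with $y_b(\zeta)\ne0$, and take $\ell,\varphi,\gamma_i$ as in Lemma
\ref{order}. Put
$$z_a=y_a/y_b,\qquad T=t\ell/y_b.$$
Then $R$ is a localization of $\sO_{H,x}[T,z_1,\dots,z_N]$, and
$\eta_b=1/T\varphi$. Define
$$c_i=\eta_b^{q_i-1}\eps_i=\gamma_i/T^{q_i-1},\qquad
C=\bigoplus_\alpha Rc^\alpha\subset F\otimes_KL.$$

For $j<i$ we have $q_j\ge pq_i$, so that $(q_j-1)-p(q_i-1)\ge1$. Therefore Lemma
\ref{order} (1) gives
\begin{equation}\label{cp}
c_i^p\in T\cdot R[c_1,\dots,c_{i-1}].
\end{equation}
So $C$ is a ring. Let $J$ be the nilpotent ideal generated by the $c_i$, and put
$w=1+\sum c_i$. Formula \eqref{theta} reads
$\theta(\eta_a)=\eta_b(z_a+\sum z_a^{q_i}c_i)$; in particular
$\theta(\eta_b)=\eta_bw$. Hence
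\begin{equation}\label{action}
\theta(z_a)-z_a=\sum_i(z_a^{q_i}-z_a)\frac{c_i}{w},\qquad
\theta(T)=\frac{T}{w}\cdot\frac{\varphi}{\theta(\varphi)}.
\end{equation}
Together with Lemma \ref{order} (2) and (3), this shows that $\theta(u)-u\in J$
for all $u\in R$. So the subring $C'=R\cdot\theta(R)$ is contained in $C$.

Row $b$ of the matrix $(z_a,z_a^{q_1},\dots,z_a^{q_M})$ is $(1,\dots,1)$. Since
$\zeta\notin\Sigma$, subtracting the first column from the others shows that
the $N\times M$ matrix $(z_a^{q_i}-z_a)$ has rank $M$ at $\zeta$. By
\eqref{action}, each $c_i/w$ lies in $C'$. So does $1/w=1-\sum c_i/w$, and so does
$w$, because $\sum c_i/w$ is nilpotent. Thus $c_i\in C'$ and $C'=C$.

By Lemma \ref{flat}, $\rho$ is flat at $\zeta$ and $C$ is the stalk of
$\sC=\rho^*\rho_*\sO_Z$. Regularity descends under faithfully flat maps, so
$P^\circ$ is smooth.

(2) Replacing $b$ by $b'$ multiplies $c_i$ by $(y_{b'}/y_b)^{q_i-1}$. So, on
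$Z^\circ$,
$$\sC\cong\bigoplus_\alpha\xi^{\sum\alpha_i(q_i-1)},$$
whose determinant is $\xi^{qd/2}$. Now apply Lemma \ref{det} (2).

(3) The function $T$ is a local equation of $E$, and $\theta(T)C=TC$ by
\eqref{action}. By flat descent $E\cap Z^\circ$ is the inverse image of a closed
subscheme $E'$ of $P^\circ$, whose structure sheaf is the equalizer of the two
maps $\sO_E\to\sC/T\sC$. It is smooth because $E$ is.

Modulo $T$ we have $c_i^p=0$, by \eqref{cp}, and $\gamma_i=0$. So, by Lemma
\ref{order} (2), $\theta$ becomes the identity on $\sO_H$. The first formula in
\eqref{action} does not involve $H$. Therefore the two maps are obtained, by
taking the product with $H$, from a pair of maps on $U$ of the local form
$\sO_U\to\sO_U[c_1,\dots,c_M]/(c_1^p,\dots,c_M^p)$. The equalizer of this pair
defines a variety $Q$ with $E'=H\times Q$, and $Q$ is smooth since $E'$ is.
\end{proof}

Let $\psi:P\to Z$ be the $q$th power map and put $\sH=\psi^*\xi^e$.

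\begin{proposition}\label{system}
\leavevmode
\begin{enumerate}
\item $\sH$ is generated by its sections, and $\rho^*\sH\cong\xi^{qe}$.
\item $\sH|_{E'}$ is the pullback of a line bundle on $Q$.
\item $\sH$ separates every subscheme $W$ of length $2$ that lies either in
$P^\circ-E'$ or in some $\{x\}\times Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) holds because $e\ge m$. For (2), note that the transition functions of $\sH$
on $P^\circ$ are the $(y_a/y_b)^{qe}$.

(3) The scheme $\rho^{-1}W$ has length $2q$ and lies in $Z-E$ or in
$\{x\}\times U$. So it is embedded by $|\xi^m|$. Forms of degree $2q$ separate any
subscheme of length $2q$ in a projective space, so $\xi^{2qm}$ separates
$\rho^{-1}W$.

Put $\sD=\det\rho_*\xi^{2qm}$ on $P^\circ$. By Lemma \ref{det} and Proposition
\ref{structure} (2), $\rho^*\sD\cong\xi^e$ and $\sD^q$ separates $W$. But
$\sD^q\cong\psi^*\rho^*\sD\cong\sH|_{P^\circ}$. Finally, sections of $\sH$ extend
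from $P^\circ$ to $P$, since $P$ is normal and $\Sigma$ has codimension at least
$2$.
\end{proof}

\section{From quotient to fibration}

Keep the notation of Section \ref{quotient}. Let $X\subset P$ be the zero scheme
of $r$ general sections of $\sH$. Put $\tX=\rho^{-1}X$, and let $f:X\to Y$ be the
restriction of $g$.

\begin{lemma}\label{smooth}
$X$ is contained in $P^\circ$ and is smooth of codimension $r$. No component of
$X$ lies in $E'$.
\end{lemma}
\begin{proof}
The system $|\sH|$ has no base points and $r>\dim\Sigma$, so $X$ misses $\Sigma$.
By Bertini's theorem and Proposition \ref{system} (3), the $r$ equations have
independent differentials along $X-E'$.

Since $H$ is projective, Proposition \ref{system} (2) shows that the restrictions
of the equations to $E'=H\times Q$ are pulled back from $Q$. By Bertini's theorem
on a single slice $\{x\}\times Q$, they have independent differentials at their
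common zeros in $Q$. So the same holds in $E'$, and hence in $P^\circ$ along
$X\cap E'$. This also shows that $X\cap E'$ has codimension $r$ in $E'$.
\end{proof}

\begin{lemma}\label{fibres}
$\tX\to H$ is flat, and its fibres are complete intersections of dimension $N-r$
in $\PP^N$.
\end{lemma}
\begin{proof}
Put $V=H^0(P,\sH)$. Suppose that $j<r$ and that the first $j$ equations cut every
fibre of $Z\to H$ in dimension $N-j$. Let $\Gamma$ be an irreducible component of
one of these intersections. The morphism defined by $V$ is finite on $\Gamma$, so
the sections that vanish on $\Gamma$ have codimension at least $N-j+1>n$ in $V$.
Since $\dim H=n$, a general section vanishes on no such $\Gamma$ in any fibre.

By induction all fibres of $\tX\to H$ have dimension $N-r$. Then $\tX$ is
Cohen--Macaulay, and so is flat over the smooth variety $H$.
\end{proof}

In particular $X$ is connected, so it is a smooth projective variety of dimension
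$n+N-r$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item $f:X\to Y$ is an equidimensional fibration whose geometric generic fibre is
integral.
\item $\Pic(X)_\Q\cong\Pic(Y)_\Q\oplus\Q$, and the relative Picard number of $f$ is
$1$.
\item On $\tX$ we have
$$-\rho^*K_X\sim_\Q(N+1-d-rqe)\,\xi+(-K_H-A).$$
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Equidimensionality is given by Lemma \ref{fibres}. Let $X_K$ and $\tX_L$ be
the generic fibres over $Y$ and $H$, and put $K'=H^0(X_K,\sO)$. By Lemma
\ref{generic} (2),
$$(X_K-E')\otimes_KL=\tX_L-E,$$
and this is non-empty by Lemma \ref{smooth}. So $K'\otimes_KL$ injects into
$H^0(\tX_L-E,\sO)$. This map factors through $H^0(\tX_L,\sO)$, which is $L$
because $\tX_L$ is a complete intersection of positive dimension. Therefore
$K'=K$. Since $Y$ is normal, $f_*\sO_X=\sO_Y$. Since $X$ is normal, $K$ is
algebraically closed in $k(X)$, and $X_K$ is geometrically irreducible.

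By Lemma \ref{generic} (2) again, $g$ is smooth on a dense open subset of
$P^\circ-E'$. Fix a non-empty closed fibre of this open set over $Y$. It is dense
in the corresponding fibre of $g$, so a general $X$ meets it, and does so
transversely by Bertini's theorem. Thus $f$ is smooth at some point, and $X_K$ is
geometrically reduced.

(2) Since $N-r\ge3$, Grothendieck's theorem shows that a line bundle on $\tX$
restricts to some $\sO(j)$ on each fibre over $H$. By flatness $j$ is constant.
Every fibre has $h^0(\sO)=1$, so cohomology and base change give
$\Pic\tX=\Pic H\oplus\Z\xi$. The maps $\tX\to X$ and $H\to Y$ are invertible up
to powers of Frobenius, so they induce isomorphisms on $\Pic\otimes\Q$.

(3) By adjunction and Proposition \ref{structure} (2),
$\rho^*K_X\sim_\Q K_Z+d\xi+rqe\,\xi$. Now use \eqref{KZ}.
\end{proof}

In the corollaries we can assume that $M\ge1$, since we can replace $H$ by a
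Frobenius twist and compose $\pi$ with the relative Frobenius. Note also that
$d+rqe-1\ge r+n+3$.

\begin{corollary}\label{fano}
Theorem \ref{B} holds.
\end{corollary}
\begin{proof}
(1) Choose $A$ such that $-K_H-A$ is ample, and take $N=d+rqe$. This is
legitimate because the integers \eqref{constants} were chosen before $N$. Then
$-\rho^*K_X\sim_\Q\xi+(-K_H-A)$. The class $\xi$ is nef and is ample relative to
$H$, so this sum is ample. Since $\rho$ is finite and surjective, $-K_X$ is ample.
The other statements are in Theorem \ref{main}.

(2) The field defines a quotient $Y$ of $H=\PP^n$. Apply (1) and Theorem
\ref{main} (2).
\end{proof}

\begin{corollary}\label{trivial}
If $H$ is Fano, then $X$ can be chosen so that $K_X\sim_\Q0$.
\end{corollary}
\begin{proof}
Take $A=-K_H$ and $N=d+rqe-1$.
\end{proof}

\begin{remark}
The morphism $\tX_L\to X_K\otimes_KL$ is finite and is an isomorphism away from
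$E$. Both schemes are integral and Gorenstein. The pullback of the canonical class
of the target exceeds that of the source by $d\xi$, up to torsion. So the morphism
is not an isomorphism, and $X_K$ is not geometrically normal.
\end{remark}

\section{Smooth bases of general type}

It remains to find a smooth inseparable image of $\PP^2$ or $\PP^1\times\PP^1$
with ample canonical class. We take an inseparable cover $z^p=s$, and divide it by
a vector field that is vertical and non-zero at its singular points.

Define a surface $B$ and two monomials $m_1,m_2$ in its homogeneous coordinates as
follows.
$$
\begin{array}{c|c|c|c}
p&B&m_1&m_2\\ \hline
2&\PP^1\times\PP^1&u_0u_1&v_0v_1\\
3&\PP^2&x_0x_2^2&x_0^2x_1\\
\ge5&\PP^1\times\PP^1&u_0^{p-2}u_1^2v_0^{p-1}v_1&v_0v_1^{p-1}
\end{array}
$$
Each $m_i$ is a section of the $p$th power of a line bundle $\sN_i$. On a standard
affine chart, with coordinates $x,y$, it becomes a monomial $\mu_i$. A change of
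chart multiplies $\mu_i$ by a $p$th power.

In each case the matrix of exponents of $\mu_1,\mu_2$ is invertible modulo $p$. So
$d\mu_1\wedge d\mu_2$ is a non-zero constant multiple of
$\mu_1\mu_2\,dx\wedge dy/xy$, and $\mu_1,\mu_2$ form a $p$-basis of $k(B)$. Let
$\sK$ be the span over $k(B)^p$ of the rational $2$-forms
$$\mu_1^i\mu_2^j\,\frac{dx\wedge dy}{xy},\qquad i,j\ge1,\quad i+j\le p.$$
This is independent of the chart. Equivalently, $\sK$ consists of the forms
$\Phi(\mu_1,\mu_2)\,d\mu_1\wedge d\mu_2$, where $\Phi$ is a polynomial of degree at
most $p-2$ over $k(B)^p$.

\begin{lemma}\label{charts}
\leavevmode
\begin{enumerate}
\item $d\mu_1$ and $d\mu_2$ have only finitely many common zeros.
\item There are finitely many forms $\omega_j\in\sK$ and a finite set
$\Xi\subset B$ such that, at every point outside $\Xi$, some $\omega_j$ is regular
and non-zero. At the points of $\Xi$ we have $d\mu_2\ne0$.
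\end{enumerate}
\end{lemma}
\begin{proof}
If $p=2$, then $(\mu_1,\mu_2)=(x,y)$ and $dx\wedge dy\in\sK$ on every chart. Take
$\Xi$ to be empty.

If $p=3$, then $\mu_2$ is a coordinate where $x_0\ne0$ and $\mu_1$ is a coordinate
where $x_2\ne0$. This gives (1). Since $m_1^2m_2=x_0x_1x_2(x_0x_2)^3$, we have
$dx\wedge dy\in\sK$ on every chart. Again take $\Xi$ to be empty.

Suppose that $p\ge5$. Put $\nu=2$ on the charts with $x=u_1/u_0$ and $\nu=p-2$ on
those with $x=u_0/u_1$.

If $y=v_1/v_0$, then $(\mu_1,\mu_2)=(x^\nu y,y^{p-1})$, and the only common zero of
the differentials is the origin. Take $i=(p+1)/2$ if $\nu=2$ and $i=(p-1)/2$ if
$\nu=p-2$, and take $j=i-1$. Then $i,j\ge1$ and $i+j\le p$, and $\mu_1^i\mu_2^j$ is
$xy$ times a $p$th power. So $dx\wedge dy\in\sK$.

If $y=v_0/v_1$, then $(\mu_1,\mu_2)=(x^\nu y^{p-1},y)$, and $d\mu_2$ has no zeros.
The pair $(i,j)=(1,2)$ gives $x^{\nu-1}dx\wedge dy\in\sK$. So we can take
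$\Xi=\{v_0=u_0u_1=0\}$.
\end{proof}

\begin{proposition}\label{surface}
$B$ has a smooth inseparable image $Y$ with $K_Y$ ample.
\end{proposition}
\begin{proof}
Let $\sM$ be a sufficiently ample line bundle on $B$ and put $\sL=\sM^p$. We use
only those local trivializations of $\sL$ that are $p$th powers of trivializations
of $\sM$. Take general sections $g_i$ of $\sL\otimes\sN_i^{-1}$ and put
$$s=g_1^pm_1+g_2^pm_2\in H^0(B,\sL^p).$$
Then $ds$ is a section of $\Omega^1_B\otimes\sL^p$, given locally by
$g_1^p\,d\mu_1+g_2^p\,d\mu_2$. On the open torus it vanishes only where
$g_1=g_2=0$. By Lemma \ref{charts} it does not vanish identically on any boundary
curve, and it is non-zero on $\Xi$. So its zero set $\Gamma$ is finite and disjoint
from $\Xi$.

Let $\Pi_j$ be the polar divisor of $\omega_j$, and take general sections $e_j$ of
$\sM^{p+1}(-\Pi_j)$. By Lemma \ref{charts} (2), the section
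$$\beta=\sum_je_j^p\omega_j\in H^0(B,\omega_B\otimes\sL^{p+1})$$
is non-zero at every point of $\Gamma$. In each of our trivializations it is a
form in $\sK$.

Let $W$ be the total space of $\sL$, with fibre coordinate $z$. Given a local
generator $\omega$ of $\omega_B$, define a vector field $\delta$ on $W$ by
$$\delta(h)=\frac{ds\wedge dh}{\omega}\quad(h\in\sO_B),\qquad
\delta(z)=\frac{\beta}{\omega}.$$
A change of trivialization multiplies $z,s,\beta$ by $u^p,u^{p^2},u^{p^2+p}$ for
some unit $u$, and so multiplies $\delta$ by $u^{p^2}$. The field $\delta$ has no
zeros, because $ds$ and $\beta$ have no common zero. So these fields generate a
line subbundle
$$\sG\cong\omega_B^{-1}\otimes\sL^{-p}\subset T_W.$$

We check that $\sG$ is closed under $p$th powers. This can be done at the generic
point, with $\omega=d\mu_1\wedge d\mu_2$. Then $\delta(\mu_1)$ and $\delta(\mu_2)$
lie in $k(B)^p$, so $\delta$ lowers the degree of polynomials in $\mu_1,\mu_2$ over
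$k(B)^p$. Also $\delta(z)$ is such a polynomial, of degree at most $p-2$. So the
derivation $\delta^p$ kills $\mu_1$, $\mu_2$ and $z$, and is zero.

Let $\phi:W\to W/\sG$ be the quotient, which is smooth, and let $S\subset W$ be the
surface $z^p=s$. This is integral and projective, and is singular only over
$\Gamma$. The local equations $z^p-s$ are killed by $\delta$. So they define a
Cartier divisor $Y\subset W/\sG$ with $\phi^{-1}Y=S$. The map $S\to Y$ is finite and
flat, so $Y$ is smooth except possibly over $\Gamma$.

Take $b\in\Gamma$, and let $(b,z_0)$ be the point of $S$ above it. Since $ds$
vanishes at $b$, the field $\delta$ is tangent to the fibre $W_b$. It restricts to
a non-zero constant multiple of $\partial/\partial z$ there. So the maximal ideal
of $W/\sG$ at $\phi(b,z_0)$ restricts on $W_b$ into the ideal generated by
$(z-z_0)^p$. The equation of $Y$ restricts to $(z-z_0)^p$ itself, and therefore is
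not in the square of this maximal ideal. Thus $Y$ is smooth.

We have $K_W\sim K_B-\sL$ and $S\sim p\sL$. By adjunction the pullback of $K_Y$ to
$S$ is
$$(K_B-\sL)+(p-1)(K_B+p\sL)+p\sL=pK_B+(p^2-1)\sL.$$
This is ample, so $K_Y$ is ample.

Finally, $B$ is defined over $\mathbb F_p$, and the pullback of $s$ under its
$k$-linear Frobenius endomorphism is a $p$th power. So that endomorphism factors
through $S$. The composite $B\to S\to Y$ is finite, surjective and purely
inseparable.
\end{proof}

\begin{corollary}\label{final}
The surface $Y$ of Proposition \ref{surface} is the base of a flat Mori fibre space
whose total space is a smooth Fano variety. It is also the base of a flat fibration
whose total space is smooth with torsion canonical class. In both cases the
geometric generic fibre is integral.
\end{corollary}
\begin{proof}
On $\PP^2$ and on $\PP^1\times\PP^1$ the anticanonical class is a sum of two ample
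divisors. So Corollaries \ref{fano} and \ref{trivial} apply with $H=B$. An
equidimensional surjective morphism of smooth varieties is flat.
\end{proof}

\begin{thebibliography}{CEKZ21}

\bibitem[Am05]{Am05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial
fibration}, Compos. Math. \textbf{141} (2005).

\bibitem[CEKZ21]{CEKZ21} P. Cascini, S. Ejiri, J. Koll\'ar and L. Zhang,
\emph{Subadditivity of Kodaira dimension does not hold in positive
characteristic}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem[Ej19]{Ej19} S. Ejiri, \emph{Positivity of anticanonical divisors and
$F$-purity of fibers}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Ek87]{Ek87} T. Ekedahl, \emph{Foliations and inseparable morphisms},
Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2,
Amer. Math. Soc., 1987.

\bibitem[FG12]{FG12} O. Fujino and Y. Gongyo, \emph{On images of weak Fano
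manifolds}, Math. Z. \textbf{270} (2012).

\bibitem[KMM92]{KMM92} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational
connectedness and boundedness of Fano manifolds}, J. Differential Geom.
\textbf{36} (1992).

\bibitem[Ma16]{Ma16} Z. Maddock, \emph{Regular del Pezzo surfaces with
irregularity}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem[PS09]{PS09} Yu. Prokhorov and V. Shokurov, \emph{Towards the second main
theorem on complements}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[SS10]{SS10} K. Schwede and K. Smith, \emph{Globally $F$-regular and log
Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Se58]{Se58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia
algebraica, Mexico City, 1958.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

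\bibitem[Ta20]{Ta20} H. Tanaka, \emph{Pathologies on Mori fibre spaces in positive
characteristic}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020).

\bibitem[Ta26]{Ta26} H. Tanaka, \emph{Unboundedness of regular del Pezzo surfaces
over imperfect fields}, arXiv:2611.24087.

\bibitem[WW26]{WW26} J. Waldron and J. Witaszek, \emph{An irregular smooth Fano
fourfold in positive characteristic}, arXiv:2609.29924.

\end{thebibliography}
\end{document}
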